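\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}

\title{Cut query algorithms with doubling contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apers, Efron, Gawrychowski, Lee, Mukhopadhyay, and Nanongkai [FOCS'22] proved that a bounded-error randomized algorithm needs only $O(n)$ cut queries to compute the edge connectivity of a simple graph. We give a short, self-contained proof of this theorem. It is based on a process that we call \emph{doubling contraction}: a small supervertex contracts a random outgoing edge if it has at least twice as many outgoing edges as vertices, and supervertices that stay small are set aside. The process {\bf (i)} always leaves fewer than $2n$ edges, and {\bf (ii)} preserves a minimum cut with constant probability whenever that cut is smaller than the minimum degree. One subroutine, based on classical coin weighing, both samples the edges to contract and learns the edges that remain.
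\end{abstract}

\section{Introduction and contribution}

The cut function of a graph is a basic example of a symmetric submodular function, and it is a natural test case for how many evaluations are needed to minimize such a function. In the \emph{cut query} model we know the vertex set $V$ of a graph $G$, and for any $S\subseteq V$ we may ask for the number of edges leaving $S$. The goal is to find the \emph{edge connectivity} $\lambda(G)$, the minimum of this number over $\emptyset\ne S\subsetneq V$. Only queries are counted.

For simple graphs on $n$ vertices, Rubinstein, Schramm, and Weinberg \cite{RSW18} gave a randomized algorithm with $O(n\log^3 n)$ queries. Mukhopadhyay and Nanongkai \cite{MN20} obtained $n\log^{O(1)}n$ queries for weighted graphs. The main theorem of Apers, Efron, Gawrychowski, Lee, Mukhopadhyay, and Nanongkai removes all logarithmic factors in the simple case.

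\begin{theorem}[{\cite[Theorem 1.1]{AEG22}}]\label{thm:main}
The edge connectivity of a simple $n$-vertex graph can be computed, with success probability at least $2/3$, by a randomized algorithm making $O(n)$ cut queries in the worst case.
\end{theorem}

Our contribution is a simpler proof of Theorem~\ref{thm:main}. The proof in \cite{AEG22} is the only earlier one that we know of, and Table~\ref{table:compare} compares the two. Ours treats all minimum degrees with one algorithm and invokes no other graph algorithm in the query model. Its only outside ingredient is the coin weighing bound of Erd\H{o}s and R\'enyi \cite{ER63}, whose one-paragraph proof we include.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|p{6.3cm}|p{4.6cm}|}
\hline
 & \cite{AEG22} & This paper\\
\hline
Minimum degree & three ranges, handled differently & one algorithm\\
\hline
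Contraction & sparse star contraction, then 2-out contraction \cite{GNT20} on the centers & doubling contraction\\
\hline
Correlated samples & variance of a ratio of conditioned binomials & a coin and Jensen's inequality\\
\hline
Contracted graph & algorithm of \cite{MN20}, or a certificate \cite{NI92} whose forests are built in parallel & learn all of its edges\\
\hline
Separating matrices & for sparse vectors and for integer vectors \cite{GK00} & for Boolean vectors\\
\hline
\end{tabular}
\caption{The ingredients of the two proofs of Theorem~\ref{thm:main}.}
\label{table:compare}
\end{table}

The spanning forest theorem of Apers et al.\ comes out of the same algorithm.

\begin{theorem}[{\cite[Theorem 1.2]{AEG22}}]\label{thm:forest}
A spanning forest of a simple $n$-vertex graph can be found with zero error using $O(n)$ cut queries in expectation.
\end{theorem}

Liao and Chakrabarty \cite{LC24} have extended Theorem~\ref{thm:forest} to weighted graphs, and Zhang \cite{Zha26} has shown that its bound is optimal. We do not revisit the quantum and streaming results of \cite{AEG22}.

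\section{Technical overview}

\subsection{Doubling contraction}

Kawarabayashi and Thorup \cite{KT19} discovered that a simple graph can be contracted to a sparse multigraph without losing its non-trivial minimum cuts. As in \cite{RSW18}, our plan is to contract down to $O(n)$ edges and then learn those edges.

The closest earlier contraction is the \emph{2-out contraction} of Ghaffari, Nowicki, and Thorup \cite{GNT20}, in which every vertex contracts two independent random edges. Chen and Chen \cite{CC26} recently showed by switching arguments that it leaves $O(n)$ edges in expectation. This does not by itself give Theorem~\ref{thm:main}, because sampling the edges by binary search costs $\Theta(n\log n)$ queries. We take from \cite{GNT20} the reason why a minimum cut $C$ survives. If $q_v$ is the fraction of the edges at $v$ that lie in $C$, then every $q_v$ is at most $1/2$ and $\sum_v q_v=O(1)$. Following \cite{AEG22}, we call these the \emph{max property} and the \emph{sum property}.

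We apply these two properties to supervertices, in Bor\r{u}vka-style phases $s=1,2,4,\ldots$. In phase $s$, a supervertex $S$ of size about $s$ contracts a random outgoing edge if it has at least $2|S|$ of them. Supervertices that do not grow are retired. Each retired $S$ accounts for fewer than $2|S|$ edges, so the bound of $2n$ on the remaining edges needs no probabilistic argument. Growing small components and discarding those that get stuck is in the spirit of the analysis of $k$-out sampling by Holm, King, Thorup, Zamir, and Zwick \cite{HKTZZ19}.

Let $\delta$ be the minimum degree. While $s$ is well below $\delta$, a supervertex of size about $s$ has $\Omega(s\delta)$ outgoing edges because the graph is simple. The fractions $q_S$ in phase $s$ then sum to $O(1/s)$. For larger $s$ the threshold $2|S|$ makes them sum to $O(\delta/s)$. These are two geometric series, so the total over all phases is constant.

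\subsection{Randomized cut query algorithm}

To find an outgoing edge at each of many vertices, we subsample until a vertex has a single neighbor and then read off the bits of that neighbor's name. This is the standard idea of $\ell_0$ sampling \cite{JST11,AGM12}. Coin weighing reads the same bit for all these vertices together and saves a factor of $\log n$. The combination of a red/blue coloring, degree classes, subsampling, and separating matrices is due to \cite{AEG22}, and our Lemma~\ref{lem:draw} is a stripped-down version of their routine Recover-$k$-From-All.

The edges found in this way are correlated, which is a central difficulty in \cite{AEG22}. We deal with it by accepting each edge only if an independent fair coin shows heads. If edges of $C$ are offered $N$ times, then all these offers are refused with probability $\bbE[2^{-N}]\ge 2^{-\bbE[N]}$. The correlations have no effect on $\bbE[N]$.

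\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:edges} shows how to learn and sample edges. Section~\ref{sec:main} analyzes doubling contraction and proves both theorems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation (graphs).}
Throughout, $G=(V,E)$ is a simple graph with $n\ge2$ vertices, minimum degree $\delta$, and edge connectivity $\lambda\le\delta$. Logarithms are in base $2$. For disjoint vertex sets $A,B$ in a graph $H$, we write $E_H(A,B)$ for the set of edges between them, and we omit the subscript when $H=G$. The degree of $v$ in $H$ is $d_H(v)$. Let $\cut(S)=E(S,V\setminus S)$. A vertex of $S$ has at most $|S|-1$ neighbors in $S$, so
\begin{equation}\label{eq:simple}
|\cut(S)|\ge |S|\,(\delta+1-|S|)\enspace.
\end{equation}

\paragraph{Notation (partitions).}
Let $\Pcal$ be a partition of a set $U\subseteq V$. We write $G_\Pcal$ for the simple graph on $U$ formed by the edges of $G$ that join two different parts. An edge \emph{leaves} the part $S$ if it lies in $E(S,U\setminus S)$, and $d(S)$ is the number of such edges. When $U=V$, contracting every part to a supervertex gives a multigraph $G/\Pcal$. Its cuts are cuts of $G$, so $\lambda(G/\Pcal)\ge\lambda$. We set $\lambda(G/\Pcal)=\infty$ if there is only one part.

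\subsection{Cut query primitives}

\begin{proposition}\label{prop:count}
Let $\Pcal$ be a known partition of $U\subseteq V$, and let $H$ be $G_\Pcal$ with a known set of edges removed. If $A,B\subseteq U$ and no part meets both $A$ and $B$, then three cut queries determine $|E_H(A,B)|$. In particular they determine $d_H(v)=|E_H(\{v\},U\setminus S)|$, where $S$ is the part containing $v$.
\end{proposition}
\begin{proof}
We have $2|E(A,B)|=|\cut(A)|+|\cut(B)|-|\cut(A\cup B)|$. Every edge of $E(A,B)$ is in $G_\Pcal$, and we can subtract the removed ones without queries.
\end{proof}

The next lemma is classical. Its standard proof is in Appendix~\ref{app:coin}.

\begin{lemma}[Coin weighing \cite{ER63}]\label{lem:coin}
For every $t\ge1$ there is a family of $O(t/\log(2t))$ sets $Q\subseteq\{1,\ldots,t\}$ such that every $x\in\{0,1\}^t$ is determined by the sums $\sum_{i\in Q}x_i$.
\end{lemma}

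\section{Learning and sampling edges}\label{sec:edges}

\subsection{Finding many edges at once}

Let $U$, $\Pcal$, and $H$ be as in Proposition~\ref{prop:count}.

\begin{definition}[Draw]
A \emph{draw} consists of the following independent choices. Color each part, together with its vertices, red or blue with equal probability. For $j=0,\ldots,\lceil\log n\rceil$, form a set $T_j$ by including each vertex of $U$ with probability $2^{-j}$. Let $B_j$ be the set of blue vertices in $T_j$.

The \emph{class} of a non-isolated vertex $v$ of $H$ is $j=\lceil\log d_H(v)\rceil$. We say that $v$ \emph{finds} the edge $\{v,u\}$ if $v$ is red and $u$ is its only $H$-neighbor in $B_j$.
\end{definition}

\begin{lemma}\label{lem:draw}
A draw has the following properties.
\begin{enumerate}
\item For every edge $\{v,u\}$ of $H$, the probability that $v$ finds it is between $\frac1{24d_H(v)}$ and $\frac1{4d_H(v)}$.
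\item For any $A\subseteq U$, with $O(|A|+\sqrt n)$ cut queries we can determine which edge, if any, each vertex of $A$ finds.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Item 1.} Let $d=d_H(v)$, let $j$ be the class of $v$, and let $p=2^{-j}$, so that $\frac1{2d}<p\le\frac1d$. For $v$ to find the edge it is necessary that $v$ is red, $u$ is blue, and $u\in T_j$. As $u$ and $v$ are in different parts, this has probability $p/4$. It is sufficient that, in addition, no other neighbor of $v$ is in $T_j$. This is an independent event of probability $(1-p)^{d-1}\ge(1-1/d)^{d-1}\ge1/3$, where $0^0=1$.

\textbf{Item 2.} Using $O(1)$ queries for each $v\in A$, compute its degree, its class $j$, and, if $v$ is red, its number of neighbors in $B_j$. This identifies the set $A_j$ of class-$j$ vertices of $A$ that find an edge.

Give the vertices distinct names of $\lceil\log n\rceil$ bits. Fix a class $j$ and a bit position $i$, and let $B$ be the set of vertices in $B_j$ whose $i$th bit is $1$. For $v\in A_j$, the number $x_v=|E_H(\{v\},B)|\in\{0,1\}$ is the $i$th bit of the unique neighbor of $v$ in $B_j$. Since $A_j$ is red and $B$ is blue, Proposition~\ref{prop:count} gives
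\[
\sum_{v\in Q}x_v=|E_H(Q,B)|
\]
with three queries, for any $Q\subseteq A_j$. By Lemma~\ref{lem:coin} we can learn all the $x_v$ with $O(|A_j|/\log n)$ queries if $|A_j|\ge n^{1/3}$, and with $O(n^{1/3})$ queries otherwise. The sum over all $i$ and $j$ is $O(|A|+n^{1/3}\log^2n)=O(|A|+\sqrt n)$.
\end{proof}

\subsection{Learning a contracted graph}

\begin{lemma}\label{lem:learn}
Given a partition $\Pcal$ of $V$, a zero-error algorithm can list the edges of $G_\Pcal$ with $O(n+m)$ cut queries in expectation, where $m$ is the number of these edges.
\end{lemma}

\begin{proof}
Let $H$ be $G_\Pcal$ without the edges listed so far, and let $A$ be its set of non-isolated vertices. We compute all degrees in $H$ once, with $O(n)$ queries, and can then keep them and $A$ up to date for free.

While $|A|>\sqrt n$, make a fresh draw and list the edges found by the vertices of $A$. By Lemma~\ref{lem:draw} this costs $O(|A|)$ queries, and each vertex of $A$ finds an edge with probability at least $1/24$. An edge is found by at most two vertices. So, conditioned on the past, the iteration lists at least $|A|/48$ new edges in expectation. At most $m$ edges are ever listed, hence the expected sum of $|A|$ over all iterations is at most $48m$.

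Once $|A|\le\sqrt n$, finish by testing every pair of vertices in $A$, which takes $O(n)$ queries.
\end{proof}

\subsection{Sampling edges that avoid a cut}

\begin{lemma}\label{lem:pick}
Let $\Pcal$ be a partition of $U\subseteq V$, and let $S_1,\ldots,S_t$ be distinct parts with $|S_i|<2s$ and $d(S_i)>0$, where $s\ge1$. There is a randomized algorithm that picks an edge leaving each $S_i$ and satisfies the following.
\begin{enumerate}
\item It makes $O(t\log(2s)+\sqrt n\log n)$ cut queries in expectation.
\item Let $C\subseteq E$ be any fixed set, and let $q_i$ be the fraction of the edges leaving $S_i$ that lie in $C$. If $q_i\le1/2$ for all $i$, then with probability at least $2^{-24\sum_iq_i}$ no edge of $C$ is picked.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=G_\Pcal$, and consider an infinite sequence of independent rounds. A round consists of a draw and, independently for each $i$, a fair coin and a vertex $v_i\in S_i$ chosen with probability $d_H(v_i)/d(S_i)$. If $v_i$ finds an edge, that edge is \emph{offered} to $S_i$. The offer is \emph{accepted} if the coin of $S_i$ shows heads. The edge picked for $S_i$ is the first one that it accepts. By Lemma~\ref{lem:draw}, in each round and for each edge $e$ leaving $S_i$,
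\begin{equation}\label{eq:offer}
\frac1{24d(S_i)}\le\Pr[e\text{ is offered to }S_i]\le\frac1{4d(S_i)}\enspace.
\end{equation}

\textbf{Item 1.} The algorithm carries out each round only for the parts that have not yet accepted an edge, and it stops when there are none. It chooses $v_i$ by randomized binary search, as in \cite{RSW18}: starting from $S_i$, repeatedly split the current set into halves and keep a half $S'$ with probability proportional to $|E(S',U\setminus S_i)|$. Together with Lemma~\ref{lem:draw}, a round costs $O(\log(2s))$ queries per participating part, plus $O(\sqrt n)$.

By \eqref{eq:offer}, a part accepts an edge with probability at least $1/48$ in each round. So each part participates in at most $48$ rounds in expectation, and the expected number of rounds is at most $\sum_{r\ge0}\min\{1,n(47/48)^r\}=O(\log n)$.

\textbf{Item 2.} Call a round \emph{good} for $S_i$ if $S_i$ accepts an edge outside $C$, and \emph{risky} for $S_i$ if $S_i$ is offered an edge of $C$. These events are disjoint. By \eqref{eq:offer} their respective probabilities satisfy
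\[
a_i\ge\frac{1-q_i}{48}\ge\frac1{96}\qquad\text{and}\qquad b_i\le\frac{q_i}4\enspace.
\]
Let $N_i$ be the number of risky rounds for $S_i$ before its first good round, and let $N=\sum_iN_i$. The rounds are independent, so
\[
\bbE[N_i]=\sum_{r\ge0}(1-a_i)^r\,b_i=\frac{b_i}{a_i}\le24q_i\enspace.
\]
Now reveal all offers in all rounds, and all coins except those attached to offers of edges in $C$. This determines every $N_i$, and the hidden coins are still independent and fair. No edge of $C$ is picked exactly when the $N$ hidden coins of the offers counted by the $N_i$ all show tails. By Jensen's inequality this has probability
\[
\bbE[2^{-N}]\ge2^{-\bbE[N]}\ge2^{-24\sum_iq_i}\enspace.\qedhere
\]
\end{proof}

\section{Edge connectivity with $O(n)$ cut queries}\label{sec:main}

\subsection{Doubling contraction}

\begin{lemma}\label{lem:contract}
There is a randomized algorithm that outputs a partition $\Rcal$ of $V$ and satisfies the following.
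\begin{enumerate}
\item The graph $G_\Rcal$ always has fewer than $2n$ edges.
\item The expected number of cut queries is $O(n)$.
\item If $\lambda<\delta$, then $\lambda(G/\Rcal)=\lambda$ with probability at least $2^{-384}$.
\end{enumerate}
\end{lemma}

\begin{algorithm}[ht]
\caption{Doubling contraction}\label{alg:contract}
\hspace*{\algorithmicindent}\textbf{Input:} A simple graph $G=(V,E)$, given by cut queries.\\
\hspace*{\algorithmicindent}\textbf{Output:} A partition $\Rcal$ of $V$.
\begin{algorithmic}[1]
\State $U\gets V$, \ $\Pcal\gets\{\{v\}:v\in V\}$, \ $\Rcal\gets\emptyset$.
\For{$s=1,2,4,\ldots,2^{\lfloor\log n\rfloor}$}\Comment{phase $s$}
  \State Call $S\in\Pcal$ \emph{active} if $|S|<2s$ and $d(S)=|E(S,U\setminus S)|\ge2|S|$.
  \State Pick an edge leaving each active part, by one call to Lemma~\ref{lem:pick}.
  \State Merge the parts of $\Pcal$ that are connected by picked edges.
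  \State \emph{Retire} every $S\in\Pcal$ with $|S|<2s$: move it to $\Rcal$ and delete its vertices from $U$.
\EndFor
\State Return $\Rcal$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
We use Algorithm~\ref{alg:contract}. When discussing a phase, $U$ and $d(S)$ refer to their values at its start. The last phase has $2s>n$ and retires every part, so $\Rcal$ is a partition of $V$.

At the start of phase $s$ every part of $\Pcal$ has size at least $s$. Any part formed by merging therefore has size at least $2s$, and every active part gets merged. Hence a part $S$ retired in phase $s$ was already a part at the start of the phase and was not active, which means that
\begin{equation}\label{eq:retired}
d(S)<2|S|\enspace.
\end{equation}

\paragraph{Item 1.}
An edge of $G_\Rcal$ is counted in $d(S)$ by whichever of its two parts $S$ retires first, or by both if they retire in the same phase. Summing \eqref{eq:retired} over $\Rcal$ gives fewer than $2n$ edges.

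\paragraph{Item 2.}
Phase $s$ starts with at most $n/s$ parts, and testing whether a part is active takes three queries. By Lemma~\ref{lem:pick} the expected total is
\[
\sum_{s=1,2,4,\ldots,2^{\lfloor\log n\rfloor}}O\Big(\frac ns\log(2s)+\sqrt n\log n\Big)=O(n)\enspace.
\]

\paragraph{Item 3.}
We first observe that \emph{$U=V$ in every phase $s\le\delta$}. Otherwise, consider the first phase that retires a part $S$. It precedes phase $s$, so $|S|<s\le\delta$, and it starts with $U=V$. Then \eqref{eq:simple} gives $d(S)\ge2|S|$, contradicting \eqref{eq:retired}.

Fix a minimum cut $C$. Condition on any execution up to the start of phase $s$ in which no edge of $C$ has been picked, so that every part lies within one side of the cut. For an active part $S$, let $c(S)$ be the number of edges of $C$ leaving $S$, and let $q_S=c(S)/d(S)$.

\emph{Max property: $q_S\le1/2$.} If $s>\delta$, then $d(S)\ge2s>2\lambda\ge2c(S)$. If $s\le\delta$, then $U=V$; let $W$ be the side of the cut that contains $S$. Were $S=W$, we would have $2|S|\le d(S)=\lambda<\delta$. But for $1\le|S|\le\delta$ the bound \eqref{eq:simple} gives $d(S)\ge\delta$, a contradiction. So $W\setminus S$ is nonempty, and
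\[
\lambda\le|\cut(W\setminus S)|=\lambda-c(S)+\big(d(S)-c(S)\big)\enspace,
\]
which says that $q_S\le1/2$.

\emph{Sum property.} An edge leaves at most two parts, so $\sum_Sc(S)\le2\lambda<2\delta$. Every active part has $d(S)\ge2s$. If $s\le\delta/4$, then $U=V$ and $s\le|S|<\delta/2$, so \eqref{eq:simple} gives the stronger bound $d(S)\ge s\delta/2$. Therefore
\[
\sum_{S\text{ active}}q_S\le\beta_s:=
\begin{cases}
4/s&\text{if }s\le\delta/4,\\
\delta/s&\text{if }s>\delta/4.
\end{cases}
\]

By Lemma~\ref{lem:pick}, phase $s$ picks no edge of $C$ with conditional probability at least $2^{-24\beta_s}$. The numbers $\beta_s$ form two geometric series with ratio $1/2$ and first term at most $4$, so $\sum_s\beta_s\le16$. Multiplying over the phases, no edge of $C$ is ever picked with probability at least $2^{-24\cdot16}=2^{-384}$. In that case each side of $C$ is a union of parts of $\Rcal$, and so $\lambda(G/\Rcal)=\lambda$.
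\end{proof}

\subsection{Algorithm and correctness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\delta$ by querying the $n$ singletons. In one \emph{trial}, run Algorithm~\ref{alg:contract}, list the edges of $G_\Rcal$ by Lemma~\ref{lem:learn}, and compute $\lambda(G/\Rcal)$ with no further queries. Perform $2^{385}$ independent trials, and output the minimum of $\delta$ and the values obtained. (We have not tried to optimize constants.)

The output always lies between $\lambda$ and $\delta$, so it is correct if $\lambda=\delta$. If $\lambda<\delta$, then by item~3 of Lemma~\ref{lem:contract} it is wrong with probability at most $(1-2^{-384})^{2^{385}}\le\exp(-2)<1/6$.

By Lemma~\ref{lem:learn} and items~1 and~2 of Lemma~\ref{lem:contract}, the expected number of queries is at most $Kn$ for an absolute constant $K$. Stop with an arbitrary output if the algorithm is about to exceed $6Kn$ queries. By Markov's inequality this happens with probability at most $1/6$. The resulting algorithm makes $O(n)$ queries in the worst case and is correct with probability at least $2/3$.
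\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Run a single trial to completion, which takes $O(n)$ queries in expectation. Each part of $\Rcal$ is connected by picked edges, and all edges between parts have been listed. These known edges form a subgraph with the same connected components as $G$. Output a spanning forest of this subgraph.
\end{proof}

\begin{thebibliography}{HKTZZ19}
\small

\bibitem[AEG+22]{AEG22}
S.~Apers, Y.~Efron, P.~Gawrychowski, T.~Lee, S.~Mukhopadhyay, and D.~Nanongkai.
Cut query algorithms with star contraction. In \emph{FOCS}, 2022. arXiv:2201.05674.

\bibitem[AGM12]{AGM12}
K.~J. Ahn, S.~Guha, and A.~McGregor.
Analyzing graph structure via linear measurements. In \emph{SODA}, 2012.

\bibitem[CC26]{CC26}
Yanyu Chen and Yu Chen.
Two choices suffice: $k$-out sampling leaves $O(n/k)$ intercomponent edges for $k\ge2$. arXiv:2610.42067, 2026.

\bibitem[ER63]{ER63}
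P.~Erd\H{o}s and A.~R\'enyi.
On two problems of information theory. \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 8, 1963.

\bibitem[GK00]{GK00}
V.~Grebinski and G.~Kucherov.
Optimal reconstruction of graphs under the additive model. \emph{Algorithmica}, 28(1), 2000.

\bibitem[GNT20]{GNT20}
M.~Ghaffari, K.~Nowicki, and M.~Thorup.
Faster algorithms for edge connectivity via random 2-out contractions. In \emph{SODA}, 2020.

\bibitem[HKTZZ19]{HKTZZ19}
J.~Holm, V.~King, M.~Thorup, O.~Zamir, and U.~Zwick.
Random $k$-out subgraph leaves only $O(n/k)$ inter-component edges. In \emph{FOCS}, 2019.

\bibitem[JST11]{JST11}
H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos.
Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. In \emph{PODS}, 2011.

\bibitem[KT19]{KT19}
K.~Kawarabayashi and M.~Thorup.
Deterministic edge connectivity in near-linear time. \emph{J. ACM}, 66(1), 2019.

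\bibitem[LC24]{LC24}
H.~Liao and D.~Chakrabarty.
Learning spanning forests optimally in weighted undirected graphs with CUT queries. In \emph{ALT}, 2024.

\bibitem[MN20]{MN20}
S.~Mukhopadhyay and D.~Nanongkai.
Weighted min-cut: sequential, cut-query, and streaming algorithms. In \emph{STOC}, 2020.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7, 1992.

\bibitem[RSW18]{RSW18}
A.~Rubinstein, T.~Schramm, and S.~M. Weinberg.
Computing exact minimum cuts without knowing the graph. In \emph{ITCS}, 2018.

\bibitem[Zha26]{Zha26}
Z.~Zhang.
Settling nondeterministic communication complexity of graph connectivity. arXiv:2610.32346, 2026.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:coin}}\label{app:coin}

For $t$ below any fixed constant we can use the singletons. Otherwise choose $k=\lceil8t/\log t\rceil$ sets $Q$ independently and uniformly at random. The family fails only if some nonzero $z\in\{-1,0,1\}^t$, the difference of two Boolean vectors, sums to zero on every chosen set. If $z$ has $w$ nonzero entries, then $\sum_{i\in Q}z_i$ is a shifted binomial variable with parameters $w$ and $1/2$. It is therefore zero with probability at most
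\[
2^{-w}\binom{w}{\lfloor w/2\rfloor}\le\min\Big\{\frac12,\frac1{\sqrt w}\Big\}\enspace.
\]
There are at most $(2t+1)^{\sqrt t}$ vectors $z$ with $w\le\sqrt t$, and at most $3^t$ others. By a union bound the family fails with probability at most
\[
(2t+1)^{\sqrt t}\,2^{-k}+3^t\,t^{-k/4}\le 2^{\sqrt t\log(2t+1)-8t/\log t}+(3/4)^t\enspace.
\]
This is less than $1$ for all sufficiently large $t$, so a suitable family exists.\qed

\end{document}
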